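\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\p}{\varphi}
\newcommand{\cH}{\check{H}}
\newcommand{\Cech}{\v{C}ech}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Locally constant functions for a short proof of the\\
Mayer--Vietoris formula for size functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a shape $A$ is partly hidden by a shape $B$, only the union $X=A\cup B$
can be observed. Di Fabio and Landi expressed the size function of $X$ through
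those of $A$, $B$ and $A\cap B$ and two correction terms, by means of the
absolute and relative Mayer--Vietoris sequences of \Cech\ homology. We prove
their theorem directly from the definitions, by computing in two ways the
codimension of one space of locally constant functions. The proof needs no long
exact sequence, no excision and no homology in positive degree. It also gives a
valid form of the theorem when the correction terms are infinite.
\end{abstract}

\textbf{Keywords:} Size function, locally constant function, \Cech\ homology,
shape occlusion

\textbf{MSC (2020):} 55N31, 55N05, 68U05

\section{Introduction}

A shape descriptor meant for real images has to cope with objects that are only
partly visible. Size functions, introduced by Frosini \cite{Fr91}, describe a
space by counting connected components in the lower level sets of a function.
Since this count is global, it is not obvious how it reacts to an occlusion.

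Di Fabio and Landi \cite{DL08} answered this question. In their model the
observed space is $X=A\cup B$, where $A$ is the object and $B$ is the occluding
pattern. Writing $C=A\cap B$, they proved that the four size functions satisfy
\begin{equation}\label{formula}
\ell_X(u,v)=\ell_A(u,v)+\ell_B(u,v)-\ell_C(u,v)
+\rank\ker\alpha_v-\rank\ker\alpha_{v,u},
\end{equation}
where $\alpha_v$ and $\alpha_{v,u}$ are maps induced by inclusions in absolute
and relative \Cech\ homology of degree $0$. Consequently, the
inclusion--exclusion relation
\begin{equation}\label{inclexcl}
\ell_X(u,v)=\ell_A(u,v)+\ell_B(u,v)-\ell_C(u,v)
\end{equation}
holds exactly when the two kernels have the same rank. This is the main result
of their paper \cite[Thm.~4.5 and Cor.~4.6]{DL08}.

Their proof counts ranks along two Mayer--Vietoris sequences and subtracts the
results. To have these sequences, it relies on the exactness of \Cech\ homology
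of compact pairs over a field \cite{ES52,Ke61}, and it constructs the relative
sequence as an inverse limit of simplicial ones. The same authors later gave
formulas for persistent homology in every degree \cite{DL11}, and for relative
and extended persistence \cite{DL12}. Varl\i, Y\i lmaz and Pamuk \cite{VYP18}
studied the corresponding sequence of persistence modules, and Palser
\cite{Pa19} related it to excision. As far as we know, all existing derivations
of (\ref{formula}) go through long exact sequences.

Our proof starts from the observation that all six terms of (\ref{formula}) are
codimensions between spaces of locally constant functions. For such functions,
the only thing to know about the decomposition $X=A\cup B$ is that two functions
agreeing on the overlap can be pasted together. The formula then says that a
certain codimension is the same along two chains of subspaces.

The ingredients are classical. Locally constant functions form the \Cech\
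cohomology in degree $0$ (cf.\ \cite[Chap.~6]{Sp66}), and pasting is the
elementary first step of the Mayer--Vietoris sequence in cohomology. The duality
between homology and cohomology over a field is also well known; for its use in
persistence see \cite{DMV11}. Our contribution is to show that this first step
is enough for the whole theorem, and to settle the case of infinite ranks.
Everything we use beyond basic linear algebra and point-set topology is proved
below.

Section 2 fixes the setting. Section 3 translates size functions and \Cech\
homology into locally constant functions. Section 4 contains the proof of the
theorem, followed by the case of infinite ranks and by examples. Section 5
compares the two proofs. The definition of $\cH_0$ and a standard separation
lemma are given in Appendices A and B.

\section{Background and notation}\label{background}

By a \emph{size pair} $(Y,\p)$ we mean a compact, locally connected Hausdorff
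space $Y$, possibly empty, together with a continuous function $\p:Y\to\R$. We
set $Y_t=\{p\in Y:\p(p)\le t\}$ and $\Delta^+=\{(u,v)\in\R^2:u<v\}$.

\begin{defi}
The \emph{size function} of $(Y,\p)$ assigns to $(u,v)\in\Delta^+$ the number
$\ell_Y(u,v)$ of connected components of $Y_v$ that meet $Y_u$.
\end{defi}

This number is finite. Indeed, the components of the open set $\{\p<v\}$ are
open, so finitely many of them cover the compact set $Y_u$, and each of them lies
in one component of $Y_v$.

From now on $(X,\p)$ is a size pair, $A$ and $B$ are closed subsets with
$X=A\cup B$, and $A$, $B$ and $C=A\cap B$ are locally connected. Each of these
three sets is a size pair with the restriction of $\p$. In \cite{DL08} the
interiors of $A$ and $B$ are also required to cover $X$; we do not need this.

We fix a field $\K$ and write $\cH_0$ for \Cech\ homology of degree $0$ with
coefficients in $\K$ (see Appendix~\ref{cech}). The maps in (\ref{formula}) are
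\begin{align*}
\alpha_v&:\cH_0(C_v)\to\cH_0(A_v)\oplus\cH_0(B_v),\\
\alpha_{v,u}&:\cH_0(C_v,C_u)\to\cH_0(A_v,A_u)\oplus\cH_0(B_v,B_u).
\end{align*}
Both are given by $z\mapsto(i_*z,-j_*z)$, where $i$ and $j$ are the inclusions of
$C_v$ into $A_v$ and $B_v$.

The \emph{rank} of a vector space $E$ is its dimension, taken in
$\N\cup\{\infty\}$. With this convention, $E$ and its dual $E^*$ have the same
rank. For a subspace $F\subseteq E$ we write $[E:F]=\rank(E/F)$. We have
$[E:F']=[E:F]+[F:F']$ whenever $F'\subseteq F\subseteq E$.

\section{The link with locally constant functions}\label{link}

In this section we express both kinds of terms in (\ref{formula}) through the
following spaces.

\begin{defi}
Let $Y$ be a compact Hausdorff space and $Z\subseteq Y$ a closed subset. We denote
by $L(Y,Z)$ the vector space of locally constant functions $Y\to\K$ that vanish
on $Z$, and we put $L(Y)=L(Y,\emptyset)$.
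\end{defi}

We begin with size functions.

\begin{lem}\label{size}
For every size pair $(Y,\p)$ and every $(u,v)\in\Delta^+$,
\[
\ell_Y(u,v)=[L(Y_v):L(Y_v,Y_u)].
\]
\end{lem}

\begin{proof}
Let $n=\ell_Y(u,v)$. Choose points $p_1,\dots,p_n\in Y_u$, one in each component
of $Y_v$ that meets $Y_u$, and consider the map $L(Y_v)\to\K^n$,
$f\mapsto(f(p_1),\dots,f(p_n))$. Its kernel is $L(Y_v,Y_u)$, because a locally
constant function is constant on each component. Since $Y_v$ is compact
Hausdorff, for $r\ne s$ some closed and open set $D_{rs}\subseteq Y_v$ contains
$p_r$ but not $p_s$ (Lemma~\ref{clopen}). The characteristic function of
$\bigcap_{s\ne r}D_{rs}$ is sent to the $r$th basis vector, so the map is onto.
\end{proof}

The second lemma is a rereading of the definition of $\cH_0$, in the notation of
Appendix~\ref{cech}.

\begin{lem}\label{dual}
For $Y$ compact Hausdorff and $Z\subseteq Y$ closed, $\cH_0(Y,Z)\cong L(Y,Z)^*$.
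Under these isomorphisms, the map induced by an inclusion of pairs is the
transpose of the restriction of functions.
\end{lem}

\begin{proof}
Let $\U$ be a covering of $Y$. A linear form on $H_0(\U,\U_Z)$ assigns a scalar to
each member of $\U$, with equal scalars on members that intersect and with $0$ on
members that meet $Z$. This is the same thing as a function on $Y$ that is
constant on each member of $\U$ and vanishes on $Z$. Let $L_\U\subseteq L(Y,Z)$ be
the space of these functions. As $H_0(\U,\U_Z)$ has finite dimension,
$H_0(\U,\U_Z)=L_\U^*$. Each map $\pi$ in (\ref{projection}) is the transpose of
the restriction $L_\U\to L_{\U'}$, since a function in $L_\U$ takes the same value
on $U$ and on $U'\subseteq U$.

An element of $\cH_0(Y,Z)$ is therefore a compatible family of linear forms on
the subspaces $L_\U$. These subspaces are directed by refinement. Their union is
$L(Y,Z)$, because the non-empty fibres of a locally constant function form a
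finite open covering. So such a family is the same thing as one linear form on
$L(Y,Z)$. The second claim follows, because an inclusion acts on coordinates by
the maps $\pi$.
\end{proof}

\section{The size function of a union}

We fix $(u,v)\in\Delta^+$ and abbreviate $\ell_Y(u,v)$ to $\ell_Y$. Consider the
spaces
\begin{align*}
V&=L(A_v)\oplus L(B_v), & W&=L(C_v),\\
V_0&=L(A_v,A_u)\oplus L(B_v,B_u), & W_0&=L(C_v,C_u),
\end{align*}
and the linear map
\[
d:V\to W,\qquad d(f,g)=f|_{C_v}-g|_{C_v},
\]
which sends $V_0$ into $W_0$.

\subsection{Proof of the formula}

We compute the codimension of $dV_0$ in $W$, passing once through $dV$ and once
through $W_0$.

\begin{thm}[Di Fabio and Landi {\cite[Thm.~4.5]{DL08}}]\label{main}
For every $(u,v)\in\Delta^+$, the equality
\[
\ell_X+\ell_C+\rank\ker\alpha_{v,u}=\ell_A+\ell_B+\rank\ker\alpha_v
\]
holds in $\N\cup\{\infty\}$. In particular, if one of the two kernels has finite
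rank, then so does the other, and {\rm(\ref{formula})} holds.
\end{thm}

\begin{proof}
By Lemma~\ref{dual}, $\alpha_v$ is the transpose of $d:V\to W$, and $\alpha_{v,u}$
is the transpose of its restriction $V_0\to W_0$. Hence
\begin{equation}\label{kernels}
\ker\alpha_v=(W/dV)^*,\qquad \ker\alpha_{v,u}=(W_0/dV_0)^*.
\end{equation}

Locally constant functions are the continuous functions into the discrete space
$\K$, and continuous functions on the closed sets $A_v$ and $B_v$ that agree on
$C_v$ paste to a continuous function on $X_v$. Thus $\ker d=L(X_v)$. Since
$X_u=A_u\cup B_u$, we also have $\ker d\cap V_0=L(X_v,X_u)$. The surjection
$V/V_0\to dV/dV_0$ has kernel $(\ker d+V_0)/V_0\cong\ker d/(\ker d\cap V_0)$. By
Lemma~\ref{size}, its domain has rank $\ell_A+\ell_B$ and its kernel has rank
$\ell_X$, so
\begin{equation}\label{paste}
[dV:dV_0]=\ell_A+\ell_B-\ell_X.
\end{equation}

Finally,
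\[
[W:dV]+[dV:dV_0]=[W:dV_0]=[W:W_0]+[W_0:dV_0].
\]
By (\ref{kernels}), (\ref{paste}) and Lemma~\ref{size}, this reads
\[
\rank\ker\alpha_v+(\ell_A+\ell_B-\ell_X)=\ell_C+\rank\ker\alpha_{v,u}.\qedhere
\]
\end{proof}

So (\ref{formula}) is true whenever its right-hand side is defined, and we obtain
the criterion of \cite[Cor.~4.6]{DL08}.

\begin{cor}\label{criterion}
If relation {\rm(\ref{inclexcl})} holds, then
$\rank\ker\alpha_v=\rank\ker\alpha_{v,u}$. Conversely, if these ranks are equal
and finite, then {\rm(\ref{inclexcl})} holds.
\end{cor}

\begin{proof}
In each direction, cancel equal finite terms in Theorem~\ref{main}.
\end{proof}

Finiteness is implicit in \cite{DL08}, where the two ranks are subtracted. It
cannot be omitted, as we show in Subsection~\ref{examples}.

\subsection{A condition valid for infinite ranks}

The proof of the theorem is complete. As a supplement, we give a criterion that
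needs no finiteness assumption. By Lemma~\ref{dual}, the map
$\cH_0(C_v)\to\cH_0(C_v,C_u)$ induced by inclusion restricts linear forms from $W$
to $W_0$. By (\ref{kernels}), it induces a map
\[
\kappa:\ker\alpha_v\to\ker\alpha_{v,u}.
\]

\begin{prop}\label{index}
For every $(u,v)\in\Delta^+$, the kernel and cokernel of $\kappa$ have finite
rank, and
\[
\ell_X=\ell_A+\ell_B-\ell_C+\rank\ker\kappa-\rank\coker\kappa.
\]
Thus {\rm(\ref{inclexcl})} holds if and only if
$\rank\ker\kappa=\rank\coker\kappa$.
\end{prop}

\begin{proof}
The map $\kappa$ is the transpose of the natural map $W_0/dV_0\to W/dV$, whose
cokernel is $W/(W_0+dV)$ and whose kernel is $(W_0\cap dV)/dV_0$. Put
$m=[W_0+dV:W_0]=[dV:W_0\cap dV]$. Then $m\le[W:W_0]=\ell_C$. Since transposition
exchanges kernels and cokernels, (\ref{paste}) gives
\begin{align*}
\rank\ker\kappa&=[W:W_0+dV]=\ell_C-m,\\
\rank\coker\kappa&=[W_0\cap dV:dV_0]=\ell_A+\ell_B-\ell_X-m.
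\end{align*}
Subtracting the second equality from the first proves the claim.
\end{proof}

\subsection{Examples}\label{examples}

Let $X=[-3,3]\times[0,1]$, $A=[-3,1]\times[0,1]$ and $B=[-1,3]\times[0,1]$. These
sets satisfy all the hypotheses of \cite{DL08}, including the one on interiors.
Given a non-empty closed set $S\subseteq[0,1]$, take
\[
\p(x,y)=\min\{2-|x|,\ \dist(y,S)\},\qquad (u,v)=(-1,0).
\]
Then $X_v$ is a ladder, with two uprights $\{|x|\ge2\}$ and one rung at each height
in $S$, and $X_u=\{|x|=3\}$. The sets $X_v$, $A_v$ and $B_v$ are connected, while
$C_v=[-1,1]\times S$ and $C_u=\emptyset$. Hence $\ell_X=\ell_A=\ell_B=1$ and
$\ell_C=0$, so (\ref{inclexcl}) fails. Moreover, $V_0=0$, $W_0=W\cong L(S)$, and
$dV$ consists of the constant functions. By (\ref{kernels}),
$\ker\alpha_{v,u}\cong L(S)^*$, and $\kappa$ embeds $\ker\alpha_v$ in it as a
hyperplane.

First, let $S$ consist of $n$ points. The two kernels have ranks $n-1$ and $n$,
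and (\ref{formula}) becomes $1=1+1-0+(n-1)-n$.

Next, let $S=\{0\}\cup\{1/k:k\ge1\}$. Now $L(S)^*$ is infinite-dimensional, so it
is isomorphic to each of its hyperplanes. This proves the following.

\begin{rem}
Relation {\rm(\ref{inclexcl})} can fail although $\ker\alpha_v$ and
$\ker\alpha_{v,u}$ are isomorphic.
\end{rem}

Proposition~\ref{index} still gives the right correction, namely $0-1$.

Last, keep this infinite set $S$ and replace $2-|x|$ by $2+x$, which removes the
right upright. Then $B_v=[-1,3]\times S$ and $B_u=\emptyset$, so $dV_0=W$ and both
kernels vanish. Formula (\ref{formula}) becomes $1=1+0-0+0-0$. Here
Theorem~\ref{main} applies as it stands, whereas a count along the
Mayer--Vietoris sequence would subtract the infinite ranks of $\cH_0(B_v)$ and
$\cH_0(C_v)$.

\section{Discussion}

The proof of (\ref{formula}) in \cite{DL08} rests on the following results,
numbered as in that paper: the exactness of \Cech\ homology (Thm.~B.1); the
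Mayer--Vietoris sequence (Thm.~B.2), with its excision hypothesis checked on lower
level sets (Lemma~4.1); a relative Mayer--Vietoris sequence, obtained from the
exactness of inverse limits (Thm.~B.4); and Wilder's theorem on the rank of
$\cH_0$ (Thm.~3.1), with a relative version proved by simple chains (Lemma~3.4).

Here the last item is replaced by the two lemmas of Section~\ref{link}, and all
the others by the pasting of two continuous functions. The saving comes from
working with functions instead of cycles. To show that a class dying in $X_v$ comes
from $C_v$, one must split chains over each covering and pass to an inverse limit.
The dual statement for functions is the equality $\ker d=L(X_v)$. Moreover, only
finite numbers are ever subtracted, so lower level sets with infinitely many
components need no separate treatment.

The argument is specific to degree $0$, which is the degree of the theorem in
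\cite{DL08}. We do not claim to simplify the formulas in higher degrees of
\cite{DL11,DL12}.

\appendix

\section{Appendix}\label{cech}

\textbf{\Cech\ homology in degree $0$.} We write out the usual definition (cf.\
\cite[Appendix~A]{DL08}) in the only degree we use. Let $Y$ be compact Hausdorff
and $Z\subseteq Y$ closed. By a \emph{covering} we mean a finite covering $\U$ of
$Y$ by non-empty open sets. The vertices of its nerve are the members of $\U$, and
the edges are the pairs of members that intersect. The vertices of the subcomplex
$\U_Z$ are the members that meet $Z$. Thus $H_0(\U,\U_Z)$ is the $\K$-vector space
with generators $[U]$, $U\in\U$, and relations
\[
[U_1]=[U_2]\ \text{ if }U_1\cap U_2\ne\emptyset,\qquad
[U]=0\ \text{ if }U\cap Z\ne\emptyset.
\]
Let $(Y',Z')\subseteq(Y,Z)$ be another such pair, and let $\U'$ be a covering of
$Y'$ each of whose members lies in a member of $\U$. There is a well-defined map
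\begin{equation}\label{projection}
\pi:H_0(\U',\U'_{Z'})\to H_0(\U,\U_Z),\qquad
\pi[U']=[U]\ \text{ whenever }U'\subseteq U.
\end{equation}
For $(Y',Z')=(Y,Z)$, these maps form an inverse system over the coverings of $Y$,
directed by refinement. Its limit is $\cH_0(Y,Z)$, and
$\cH_0(Y)=\cH_0(Y,\emptyset)$. For an inclusion $i:(Y',Z')\to(Y,Z)$, the
$\U$-coordinate of $i_*z$ is $\pi(z_{\U'})$, where $\U'$ consists of the non-empty
sets $U\cap Y'$, $U\in\U$.

In \cite{DL08} the coefficients may be a vector space $G$ over $\K$. Ranks must
then be counted in copies of $G$, so that a point has rank one, and nothing
changes. Indeed, $H_0(\U,\U_Z;G)=\mathrm{Hom}(L_\U,G)$, so Lemma~\ref{dual} and
(\ref{kernels}) hold with $\mathrm{Hom}(\,\cdot\,,G)$ in place of the dual. The two
kernels are then products of $[W:dV]$ and $[W_0:dV_0]$ copies of $G$.

\section{Appendix}

\textbf{Separation of components.} For completeness we include the textbook proof
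of the fact used in Lemma~\ref{size} (cf.\ \cite[Thm.~6.1.23]{En89}).

\begin{lem}\label{clopen}
If $p$ and $q$ lie in different components of a compact Hausdorff space, then some
closed and open set contains $p$ but not $q$.
\end{lem}

\begin{proof}
Let $Q$ be the intersection of all closed and open sets containing $p$. It
suffices to show that $Q$ is connected, for then $q\notin Q$. Write $Q=E\cup F$,
with $E$ and $F$ closed and disjoint and $p\in E$. By normality there are disjoint
open sets $M\supseteq E$ and $N\supseteq F$. By compactness, some finite
intersection $D$ of closed and open sets containing $p$ lies in $M\cup N$. The set
$D\cap M=D\setminus N$ is closed and open and contains $p$. Hence it contains $Q$,
and $F$ is empty.
\end{proof}

\end{document}
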